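\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\C{\mathbb{C}}
\def\Cb{\overline{\mathbb{C}}}
\def\eps{\varepsilon}
\def\Im{{\rm Im}\,}
\def\Per{{\rm Per}}
\def\d{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Regluing of rational functions by a two-sided pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Timorin describes a quadratic rational function on the boundary of a type C hyperbolic
component, but on the boundary of no type B component, as a regluing of the center of the component.
We give a short proof.
The regluing and its inverse are obtained together, as uniform limits of lifts of a single homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main result}
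Two rational functions that are not conjugate may become conjugate once both dynamical spheres
are cut along suitable curves.
The basic way to pass from one cut sphere to another is given by
$$
j(z)=\sqrt{z^2-1},
$$
where we take the branch on $\Cb-[-1,1]$ with $j(z)/z\to 1$ at infinity.
This map opens the segment $[-1,1]$ into a loop and closes the loop in the other direction, producing $[-i,i]$.
A map that does the same along every member of a countable family of disjoint curves is called a {\em regluing}.
Timorin \cite{T} introduced regluings in order to model non-hyperbolic rational functions by hyperbolic ones.

Fix $k>1$, and let $\Per_k(0)$ be the curve of conjugacy classes of quadratic rational functions
with marked critical points, the first of which has period $k$.
A function is hyperbolic of {\em type B} if the second critical point lies in the immediate basin
of the cycle of the first.
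It is of {\em type C} if the second critical point lies in the basin but not in the immediate basin.
Connected components of these two sets of parameters are the hyperbolic components of types B and C.
Each of them contains exactly one critically finite function, its {\em center} (see \cite{R90,MT}).

\begin{theorem}[Timorin]
\label{main}
Let $H\subset\Per_k(0)$ be a type C component with center $h$.
Suppose that $f\in\d H$, and that $f$ is on the boundary of no type B component.
Then there is a regluing $\Phi$ of a countable set of disjoint paths such that $f=\Phi\circ h\circ\Phi^{-1}$
on the domain of $\Phi^{-1}$, which is dense in the sphere.
\end{theorem}

The proof in \cite{T} starts by regluing $f$ abstractly.
Moore's theory shows that the resulting space is a sphere.
The induced map is then shown to be a ramified covering, to be Thurston equivalent to $h$, and hence,
by a theorem of Rees \cite{R92}, to be semi-conjugate to $h$.
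A last argument shows that the fibers of the semi-conjugacy are points.

Our proof has none of these steps, since it never leaves the dynamical spheres of $h$ and $f$.
We find an arc $\gamma$ and a homeomorphism $\Phi_0$ between the two spheres such that
$\gamma$ {\em starts} at a critical value of $h$, while $\Phi_0(\gamma)$ {\em ends} at a critical value of $f$.
Because of this mismatch, the lift of $\Phi_0$ is a copy of $j$.
The $n$-th lift $\Phi_n$ reglues $2^n-1$ arcs.
The maps $\Phi_n$ converge because pullbacks under $f$ shrink, and their inverses converge because
pullbacks under $h$ shrink.
The two limits are inverse to each other.

Apart from standard material, we use the $\lambda$-lemma and a theorem of Ma\~n\'e, both of which
are also used in \cite{T}, and S\l odkowski's extension theorem.
All three are stated below. No result of \cite{T} is assumed.

The closest earlier constructions are Timorin's.
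Approximations that reglue finitely many curves appear in \cite{T}, where their convergence is
left as a question.
Semi-conjugacies to critically finite hyperbolic functions, defined off countably many curves,
are constructed in \cite{T10,T11}.
Convergence of lifted homotopies is the idea behind the theorem of Rees, and running it in both
directions is a familiar way to conjugate expanding Thurston maps \cite{BM}.
We take from \cite{T} (see also \cite{AY}) the use of the motion of the immediate basin to prove non-recurrence.
Boundaries of capture components of polynomials are studied in \cite{W,CWY}.
What we add is a form of the two-sided argument that works for discontinuous lifts and for the infinite
post-critical set of $f$.

Section \ref{s_reg} contains the definition of regluing and a lifting lemma.
In Section \ref{s_bd}, we construct $\gamma$ and $\Phi_0$.
The pullback is carried out in Section \ref{s_proof}.

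\section{Topological regluing}
\label{s_reg}

{\footnotesize
We recall what a regluing is, and record how isotopies lift under quadratic functions.
}

\subsection{The definition}
Let $a:[-1,1]\to\Cb$ be a simple path; we use the same letter for its image.
Write $x\to a(\tau)^+$ if $x\notin a$ tends to $a(\tau)$ from the left of $a$, and $x\to a(\tau)^-$
if it does so from the right.
For $\tau=\pm1$, both symbols just mean that $x\notin a$ tends to $a(\tau)$.
We say that a map $\Phi$ {\em reglues $a$ into a simple path $b$} if, for all $\tau\in[-1,1]$ and for $x$
in the domain of $\Phi$,
\begin{equation}
\label{e_reg}
\Phi(x)\to b\bigl(\pm\sqrt{1-\tau^2}\,\bigr)\quad\text{as}\quad x\to a(\tau)^\pm.
\end{equation}
For example, $j$ reglues $\tau\mapsto\tau$ into $\tau\mapsto i\tau$.
Condition (\ref{e_reg}) is invariant under orientation preserving changes of coordinates near $a$ and near $b$.

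Let $\Ac$ and $\Bc$ be sets of disjoint simple paths, with unions $\Im\Ac$ and $\Im\Bc$,
and fix a bijection between $\Ac$ and $\Bc$.
A {\em regluing of $\Ac$ into $\Bc$} is a continuous bijection $\Phi:\Cb-\Im\Ac\to\Cb-\Im\Bc$
that reglues every $a\in\Ac$ into the corresponding $b\in\Bc$.
This is the definition of \cite{T} in different notation.
There, the two sides of $a$ are parameterized by the points $(t_1,t_2)=(\tau,\pm\sqrt{1-\tau^2})$
of the unit circle, and $a$ and $b$ are viewed as the ``$\alpha$-path'' $a(t_1)$ and the ``$\beta$-path'' $b(t_2)$.

\subsection{Lifting of isotopies}
Distances and diameters are always spherical.
By an {\em isotopy} of an open set $W\subset\Cb$ we mean a family of injective maps
$\phi_t:W\to\Cb$, with $t$ in a compact interval, such that $\phi_t(x)$ is continuous in $(t,x)$,
and the {\em tracks} $t\mapsto\phi_t(x)$, $x\in W$, are equicontinuous.
We will often use that, under a fixed non-constant rational function, lifts of small paths are uniformly small.

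\begin{lemma}
\label{lift}
Let $G$ and $F_t$, $t\in[0,1]$, be quadratic rational functions with critical points $0$ and $\infty$,
where $F_t$ is continuous in $t$.
Let $\phi_t$ be an isotopy of an open set $W\ni G(\infty)$ such that
$$
G(0)\notin W,\qquad F_t(0)\notin\phi_t(W),\qquad \phi_t(G(\infty))=F_t(\infty).
$$
Then every continuous injection $\tilde\phi_0:G^{-1}(W)\to\Cb$ with $F_0\circ\tilde\phi_0=\phi_0\circ G$
extends to an isotopy $\tilde\phi_t$ with $F_t\circ\tilde\phi_t=\phi_t\circ G$.
Each $\tilde\phi_t$ is a homeomorphism of $G^{-1}(W)$ onto $F_t^{-1}(\phi_t(W))$.
\end{lemma}

\begin{proof}
Write $F_t(z)=M_t(z^2)$, where $M_t$ is a M\"obius transformation.
We need a square root of $M_t^{-1}\circ\phi_t\circ G$.
This function has no zeros and is infinite only at $\infty$.
Hence the root given at $t=0$ has a unique continuous extension to all $t$.
Its tracks are equicontinuous, being lifts of equicontinuous paths under $z\mapsto z^2$.
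Since $\tilde\phi_0$ is injective, we have $\tilde\phi_0(-x)=-\tilde\phi_0(x)$, and by uniqueness
the same holds for all $t$.
So $\tilde\phi_t$ maps fibers of $G$ bijectively onto fibers of $F_t$.
Thus it is a bijection between the two sets in the statement, and a homeomorphism by invariance of domain.
\end{proof}

\section{Boundary points of type C components}
\label{s_bd}

{\footnotesize
We join $h$ to $f$ by a parameter ray, and move a forward invariant set along this ray.
From now on, $H$, $h$ and $f$ are as in Theorem \ref{main}.
}

\subsection{Holomorphic motions}
Let $\Lambda$ be a connected Riemann surface with a base point $\lambda_0$.
A {\em holomorphic motion} of $Y\subset\Cb$ over $\Lambda$ is a family of injections $\chi_\lambda:Y\to\Cb$
such that $\chi_{\lambda_0}=id$, and $\chi_\lambda(y)$ is holomorphic in $\lambda$ for each $y$.

\begin{theorem}
\label{motion}
{\rm (1) (The $\lambda$-lemma \cite{MSS}.)}
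A holomorphic motion of $Y$ extends to a holomorphic motion of $\overline Y$, which is continuous in $(\lambda,y)$.

{\rm (2) (S\l odkowski \cite{Sl}.)}
If $\Lambda$ is a disk, then the motion extends to a holomorphic motion of $\Cb$.
\end{theorem}

\subsection{The parameter curve}
There are finitely many type B components, and away from them $\Per_k(0)$ is smooth (see \cite{KR} for both facts).
Remove the closures of these components, and let $\Lambda$ be the connected component of the rest that contains $H$.
By our assumption on $f$, the Riemann surface $\Lambda$ also contains $f$.
We take $h$ as the base point.

Represent $\lambda\in\Lambda$ by the function $f_\lambda$ for which $\infty$ is the $k$-periodic critical point,
$0$ is the other critical point, and $1$ is the periodic preimage of $\infty$.
Set $c_\lambda=f_\lambda(0)$, and note that $0$ is the only preimage of $c_\lambda$.
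Let $\Omega_\lambda$ be the immediate basin of the cycle of $\infty$, and $K_\lambda$ its closure.
We write $K$ for $K_h$.

As $0\notin\Omega_\lambda$, each of the $k$ components of $\Omega_\lambda$ has a unique
B\"ottcher parameterization by the unit disk $\Delta$, conjugating $z^2$ to $f_\lambda^{\circ k}$.
It depends holomorphically on $\lambda$.
Matching B\"ottcher coordinates gives a holomorphic motion $\chi_\lambda:\Omega_h\to\Omega_\lambda$ over $\Lambda$,
by conformal conjugacies.

\begin{proposition}
\label{basin}
This motion extends to a holomorphic motion $\chi_\lambda:K\to K_\lambda$ that conjugates $h$ to $f_\lambda$.
Moreover, $0\notin K_\lambda$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Setting $\chi_\lambda(0)=0$, we get a holomorphic motion of $\Omega_h\cup\{0\}$.
By the $\lambda$-lemma, it extends to $K\cup\{0\}$, and the extension is a conjugacy on $K$ by continuity.
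The point $0$ lies in a non-periodic Fatou component of $h$, so that $0\notin K$.
Injectivity of $\chi_\lambda$ gives $0\notin K_\lambda$.
\end{proof}

For $\lambda\in H$, let $r\ge1$ be the least integer with $f_\lambda^{\circ r}(c_\lambda)\in\Omega_\lambda$.
Neither $r$ nor the position in the cycle of the component containing this point depends on $\lambda\in H$.
For all $\lambda\in\Lambda$, let $\mu_\lambda$ be the B\"ottcher parameterization of the component in this position.
Since $h$ is hyperbolic, $\mu_h$ extends continuously to $\overline\Delta$ (see \cite[\S19]{M}).
Therefore, $\mu_\lambda(u)=\chi_\lambda(\mu_h(u))$ is continuous on $\Lambda\times\overline\Delta$ and
holomorphic in $\lambda$. It belongs to the Julia set of $f_\lambda$ exactly when $|u|=1$.
Define a holomorphic function $w:H\to\Delta$ by
$$
f_\lambda^{\circ r}(c_\lambda)=\mu_\lambda(w(\lambda)).
$$
Let $V$ be the Fatou component of $h$ containing $h(0)$.
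It is not periodic, and $h^{\circ r}$ maps it conformally onto $\mu_h(\Delta)$.
We have $w(h)=0$ because $h$ is critically finite.

The next statement is classical (cf. \cite{R90}); we recall the usual surgery argument.

\begin{proposition}
\label{param}
The map $w:H\to\Delta$ is a conformal isomorphism.
\end{proposition}

\begin{proof}
Choose compactly supported diffeomorphisms $\sigma_u$ of $\Delta$, depending smoothly on $u\in\Delta$,
with $\sigma_u(0)=u$ and $\sigma_0=id$.
Transfer them to $V$ by the coordinate $\mu_h^{-1}\circ h^{\circ r}$, and extend them by the identity.
The map $\sigma_u\circ h$ is holomorphic outside $h^{-1}(V)$, and every orbit visits this set at most once.
By the measurable Riemann mapping theorem, it is conjugate to a rational function $s(u)$, conformally on $\Omega_h$.
Here $s(u)\in H$ is continuous in $u$, and $w(s(u))=u$.
Thus $s(\Delta)$ is open, and $s$ is holomorphic.
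The equality $s\circ w=id$ holds on $s(\Delta)$, hence on all of $H$.
\end{proof}

\subsection{Accessibility and non-recurrence}

\begin{proposition}
\label{ray}
There is $u\in\d\Delta$ such that $w^{-1}(tu)\to f$ as $t\nearrow1$.
\end{proposition}

\begin{proof}
Take a sequence in $H$ tending to $f$ along which $w$ tends to some $u\in\overline\Delta$.
As $f\notin H$, we have $|u|=1$.
The holomorphic functions $f_\lambda^{\circ r}(c_\lambda)$ and $\mu_\lambda(u)$ of $\lambda\in\Lambda$
differ at $h$, where the first is a Fatou point and the second is a Julia point.
Hence there are arbitrarily small closed disks $D\subset\Lambda$ around $f$ such that these functions differ
everywhere on $\d D$.
Given such $D$, there is a round disk $N$ centered at $u$ such that
$f_\lambda^{\circ r}(c_\lambda)\ne\mu_\lambda(u')$ for all $\lambda\in\d D$ and $u'\in N\cap\Delta$.
The connected set $w^{-1}(N\cap\Delta)$ then misses $\d D$.
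It contains the tail of our sequence, so it lies in $D$.
\end{proof}

We obtain a simple arc $L\subset\Lambda$ from $h$ to $f$, formed by $\lambda_t=w^{-1}(tu)$, $0\le t<1$,
and $\lambda_1=f$.
We shorten the subscript $\lambda_t$ to $t$, so that $f_0=h$, $f_1=f$, and
\begin{equation}
\label{e_ray}
f_t^{\circ r}(c_t)=\mu_t(tu),\qquad 0\le t\le1.
\end{equation}

\begin{corollary}
\label{nonrec}
The critical point $0$ of $f$ lies in the Julia set and is not recurrent.
\end{corollary}

\begin{proof}
By (\ref{e_ray}), its orbit enters the compact forward invariant set $\d\Omega_f$.
By Proposition \ref{basin}, this set does not contain $0$.
\end{proof}

\subsection{The initial isotopy}
Let $\gamma:[0,1]\to\overline V$ be the closed internal ray defined by
$h^{\circ r}(\gamma(\tau))=\mu_h(\tau u)$.
It is a simple path with $\gamma(0)=h(0)$.
The set
$$
X=K\cup\gamma\cup h(\gamma)\cup\dots\cup h^{\circ r}(\gamma)
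$$
is compact and forward invariant under $h$.

\begin{proposition}
\label{isotopy}
The maps $\chi_t:K\to K_t$ extend to an isotopy of the whole sphere such that $\chi_0=id$, and
$$
f_t\circ\chi_t=\chi_t\circ h\ \text{ on }X,\qquad \chi_t(\gamma(t))=c_t,\qquad 0\le t\le 1.
$$
Moreover, $\gamma\cap h(X)=\emptyset$.
\end{proposition}

\begin{proof}
Set $\gamma_l=h^{\circ l}\circ\gamma$ and $X_l=K\cup\gamma_l\cup\dots\cup\gamma_r$.
Then $X_r=K$, $X_0=X$, and $h(X_l)=X_{l+1}$ for $l<r$.
By descending induction on $l$, we extend $\chi_\lambda$ to a holomorphic motion of $X_l$ over
a topological disk $D\supset L$, so that it conjugates $h$ to $f_\lambda$, and
\begin{equation}
\label{e_ind}
\chi_t(\gamma_m(t))=f_t^{\circ m}(c_t),\qquad l\le m\le r,\quad 0\le t\le1.
\end{equation}
For $l=r$, this is (\ref{e_ray}).
Suppose that it is done for $l+1$. We first claim that
\begin{equation}
\label{e_avoid}
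c_t\notin\chi_t(X_{l+1}),\qquad 0\le t\le 1.
\end{equation}
Indeed, $c_t\in K_t=f_t(K_t)$ would give $0\in K_t$.
Suppose that $c_t=\chi_t(\gamma_m(\tau))$, where $l<m<r$.
Then $f_t^{\circ(r-m)}(c_t)=\mu_t(\tau u)$.
If $t<1$, then $c_t$ is a Fatou point, so $\tau<1$, contrary to the minimality of $r$.
If $t=1$, then $c_1$ is a Julia point, so $\tau=1$, and (\ref{e_ind}) gives $c_1=f^{\circ m}(c_1)$.
Then $0$, the only preimage of $c_1$, is periodic, contrary to Corollary \ref{nonrec}.

By (\ref{e_avoid}), we can shrink the disk $D\supset L$ so that $c_\lambda\notin\chi_\lambda(X_{l+1})$ for all $\lambda\in D$.
For $x\in X_l-\{\infty\}$, the point $\chi_\lambda(h(x))$ is then never a critical value of $f_\lambda$,
the other critical value being $\chi_\lambda(h(\infty))$.
Define $\chi_\lambda(x)$ as the holomorphic solution $z(\lambda)$ of
$f_\lambda(z)=\chi_\lambda(h(x))$ that equals $x$ at the base point.
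Two such solutions that meet at some $\lambda$ solve the same equation, hence coincide.
Thus we get a holomorphic motion of $X_l$ extending that of $X_{l+1}$.
For $m=l$, the two sides of (\ref{e_ind}) agree at $t=0$.
They are lifts under $f_t$ of the same path $\chi_t(\gamma_{l+1}(t))$, which avoids critical values,
so they agree for all $t$.
This completes the induction.

Now extend the motion of $X$ to the sphere by Theorem \ref{motion}, and restrict it to $L$.
Finally, (\ref{e_ind}) and (\ref{e_avoid}) for $l=0$ show that $\gamma(t)\notin X_1=h(X)$ for all $t$.
\end{proof}

\subsection{Restatement of Theorem \ref{main}}
Set
$$
\Phi_0=\chi_1,\qquad X'=\Phi_0(X),\qquad \gamma'=\Phi_0\circ\gamma.
$$
The homeomorphism $\Phi_0$ conjugates $h$ on $X$ to $f$ on $X'$, and
$$
h(0)=\gamma(0),\qquad f(0)=\gamma'(1).
$$
In particular, $X$ and $X'$ contain the post-critical sets of $h$ and $f$, respectively.

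Since $\gamma\cap h(X)=\emptyset$, the sets $h^{-n}(\gamma)$, $n\ge1$, are disjoint from $X$ and from each other.
The first of them is an arc through $0$, and the $n$-th consists of $2^{n-1}$ homeomorphic pullbacks of this arc.
We call these the {\em cuts of depth $n$}.
Let $\Ac$ be the set of all cuts, and $A_n$ the union of the cuts of depth at most $n$.
Thus $A_0=\emptyset$ and $A_{n+1}=h^{-1}(\gamma\cup A_n)$.
Define $\Bc$ and $B_n$ in the same way, using $f$ and $\gamma'$.

\begin{theorem}
\label{precise}
For suitable parameterizations of the cuts, there is a regluing $\Phi$ of $\Ac$ into $\Bc$
such that $f\circ\Phi=\Phi\circ h$.
It is holomorphic on the Fatou set of $h$ minus $\Im\Ac$.
The diameters of the cuts tend to zero as the depth grows.
\end{theorem}

This implies Theorem \ref{main}, since $\Cb-\Im\Bc$ is dense by Baire's theorem.

\section{The proof of Theorem \ref{main}}
\label{s_proof}

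{\footnotesize
We lift $\Phi_0$ and $\Phi_0^{-1}$ repeatedly, and prove Theorem \ref{precise} by passing to the limit.
}

\subsection{Shrinking of pullbacks}

\begin{theorem}[Ma\~n\'e \cite{Ma}, see also \cite{ST}]
\label{mane}
Let $F$ be a rational function of degree at least two.
If a point of its Julia set is neither a parabolic periodic point nor in the $\omega$-limit set of a recurrent
critical point, then it has a neighborhood $U$ such that the largest diameter of a component of $F^{-n}(U)$
tends to zero as $n\to\infty$.
\end{theorem}

\begin{corollary}
\label{shrink}
There exist $\delta>0$ and a sequence $\eps_n\to0$ with the following property.
If $F$ is $h$ or $f$, and a path in $\Cb-\Omega_F$ has diameter less than $\delta$,
then all its lifts under $F^{\circ n}$ have diameter at most $\eps_n$.
\end{corollary}

\begin{proof}
Each critical point of $F$ is attracted to the cycle of $\infty$ or is a non-recurrent Julia point.
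Hence $F$ has no parabolic cycles and no other attracting cycles, and Theorem \ref{mane} applies at every Julia point.
It rules out rotation domains, inside which pullbacks do not shrink.
By Sullivan's theorem and the classification of periodic components (see \cite{M}),
the Fatou set is the basin of the cycle of $\infty$.

Cover the Julia set by finitely many open sets $U$ given by Theorem \ref{mane}.
The complement of their union is compact, and some iterate $F^{\circ q}$ maps it into $\Omega_F$.
So these sets cover the compact set $F^{-q}(\Cb-\Omega_F)$.
It remains to choose $\delta$ so that lifts under $F^{\circ q}$ of paths of diameter less than $\delta$
are smaller than a Lebesgue number of this covering.
\end{proof}

\subsection{Approximate regluings}

\begin{proposition}
\label{approx}
There are maps $\Phi_s$, $s>0$, with the following properties for every integer $n\ge1$:
\begin{enumerate}
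\item the maps $\Phi_s$, $0\le s\le n$, form an isotopy of $\Cb-A_n$, and all of them equal $\Phi_0$ on $X$;
\item $f\circ\Phi_{s+1}=\Phi_s\circ h$ on $\Cb-A_n$ for $0\le s\le n-1$;
\item $\Phi_n$ is a homeomorphism of $\Cb-A_n$ onto $\Cb-B_n$.
\end{enumerate}
There are also maps $\Psi_s$ with the same properties after $(h,X,A_n)$ and $(f,X',B_n)$ are interchanged,
and such that $\Psi_n=\Phi_n^{-1}$ for all integers $n\ge0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lift} to $G=h$, $F_t=f_t$, and the isotopy $\chi_t$ of $W=\Cb-\gamma$, starting with the identity.
The lemma applies because $c_t\in\chi_t(\gamma)$.
We get an isotopy $\tilde\chi_t$ of $\Cb-A_1$ with $f_t\circ\tilde\chi_t=\chi_t\circ h$.
By uniqueness of lifts of paths, $\tilde\chi_t=\chi_t$ on $X$.
The maps
$$
\Phi_t=\chi_1\circ\chi_t^{-1}\circ\tilde\chi_t,\qquad 0\le t\le1,
$$
join $\Phi_0$ to $\Phi_1=\tilde\chi_1$ and satisfy (1)--(3) for $n=1$.

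Suppose that (1)--(3) hold for $n$.
Apply Lemma \ref{lift} to $G=h$, the constant family $f$, and the isotopy $\Phi_s$, $n-1\le s\le n$,
of $W=\Cb-(\gamma\cup A_n)$, starting with $\Phi_n$.
The lemma applies because $\Phi_s$ is injective on $\Cb-A_n$ and takes $\gamma(1)$ to $f(0)$.
Denote the lift of $\Phi_s$ by $\Phi_{s+1}$.
Constant tracks have constant lifts, so $\Phi_{s+1}=\Phi_0$ on $X$.
The image of $\Phi_{n+1}$ is $f^{-1}(\Cb-(\gamma'\cup B_n))=\Cb-B_{n+1}$.
Thus (1)--(3) hold for $n+1$.

In the opposite direction, start with the isotopy
$$
\Psi_t=\Phi_0^{-1}\circ\Phi_{1-t}\circ\Phi_1^{-1},\qquad 0\le t\le 1,
$$
of $\Cb-B_1$, which joins $\Phi_0^{-1}$ to $\Phi_1^{-1}$.
The same induction works, since $\Psi_s$ takes $\gamma'(0)$ to $h(0)$.
If $\Psi_n=\Phi_n^{-1}$, then $h\circ\Psi_{n+1}\circ\Phi_{n+1}=h$.
As $\Cb-A_{n+1}$ is connected and misses $0$, the map $\Psi_{n+1}\circ\Phi_{n+1}$ is either $z\mapsto z$ or $z\mapsto-z$.
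It fixes $X$ pointwise, so it is the identity.
\end{proof}

For integers $n\le m$ and $x\notin A_m$, let $T(x;n,m)$ be the track $s\mapsto\Phi_s(x)$, $n\le s\le m$.
We will use two consequences of Proposition \ref{approx}.
\begin{itemize}
\item[(a)] The track $T(x;n,m)$ is a lift of $T(h^{\circ n}(x);0,m-n)$ under $f^{\circ n}$.
\item[(b)] If $x\in X$, then the track is constant.
Otherwise it misses $X'\supset\Omega_f$, since each $\Phi_s$ is injective and maps $X$ onto $X'$.
\end{itemize}

\begin{proposition}
\label{cuts}
The cuts can be parameterized, and there is a depth preserving bijection $a\mapsto b$ from $\Ac$ to $\Bc$,
so that $\Phi_m$ reglues $a$ into $b$ whenever $m$ is at least the depth of $a$.
\end{proposition}

\begin{proof}
By the Schoenflies theorem, there is an orientation preserving homeomorphism $\eta$ of the sphere
with $\eta(\gamma(\tau))=\tau$ and $\eta(h(\infty))=\infty$.
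The ramified double coverings $\eta\circ h$ and $\eta\circ\Phi_0^{-1}\circ f$ have critical values
$0,\infty$ and $1,\infty$, respectively.
Hence there are orientation preserving homeomorphisms $\xi$ and $\zeta$ of the sphere with
$$
\eta\circ h(x)=\xi(x)^2,\qquad \eta\circ\Phi_0^{-1}\circ f(y)=\zeta(y)^2+1.
$$
The equation $f\circ\Phi_1=\Phi_0\circ h$ becomes $\zeta(\Phi_1(x))^2=\xi(x)^2-1$.
After changing the sign of $\zeta$ if necessary, we get
$$
\Phi_1=\zeta^{-1}\circ j\circ\xi.
$$
So $\Phi_1$ reglues $a_1(\tau)=\xi^{-1}(\tau)$ into $b_1(\tau)=\zeta^{-1}(i\tau)$.
These are the cuts of depth one.
Parameterize all other cuts as their lifts.

Let $a\in\Ac$ have depth $n$.
The arcs $a_1$ and $b_1$ miss the post-critical sets.
Hence $h^{\circ(n-1)}$ maps a neighborhood of $a$ homeomorphically onto a neighborhood of $a_1$,
and all inverse branches of $f^{\circ(n-1)}$ are defined near $b_1$.
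A thin disk around $a$ remains connected when $a$ is removed.
On this connected set, (2) gives $\Phi_n=g\circ\Phi_1\circ h^{\circ(n-1)}$ for a single inverse branch $g$.
Therefore, $\Phi_n$ reglues $a$ into $b=g\circ b_1$, and its values near $a$ cover a neighborhood of $b$, less $b$ itself.
As $\Phi_n$ is injective, different cuts $a$ give different cuts $b$.
There are $2^{n-1}$ of each, so we have a bijection.

Finally, fix $m\ge n$, and let $x$ approach $a$.
Then $h^{\circ n}(x)$ approaches $\gamma\subset X$, where the tracks are constant.
So the diameter of $T(h^{\circ n}(x);0,m-n)$ tends to zero, and by (a) so does that of $T(x;n,m)$.
Thus $\Phi_m$ and $\Phi_n$ have the same one-sided limits along $a$.
\end{proof}

\subsection{Convergence}
Corollary \ref{shrink} says nothing about the rate of shrinking.
The following estimate does not need a rate.

\begin{proposition}
\label{cauchy}
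There is a constant $C$ such that, for all integers $n\le m$, all $x\notin A_m$ and all $y\notin B_m$,
$$
d(\Phi_n(x),\Phi_m(x))\le 2C\eps_n,\qquad d(\Psi_n(y),\Psi_m(y))\le 2C\eps_n.
$$
\end{proposition}

\begin{proof}
By symmetry, it suffices to prove the first inequality.
Call a path {\em short} if its diameter is less than $\delta$.
Fix $p\ge1$ with $2\eps_p<\delta$.
By equicontinuity, there is an integer $C$ such that every track $T(x;0,m)$ with $m\le p$
splits into at most $C$ short pieces.

We show by induction on $m$ that every track $T(x;0,m)$ splits into at most $2C$ short pieces.
For $m>p$, it consists of $T(x;0,p)$, which needs at most $C$ pieces, followed by $T(x;p,m)$.
The latter is a lift of $T(h^{\circ p}(x);0,m-p)$.
By (b), Corollary \ref{shrink} and the induction hypothesis, it splits into at most $2C$ pieces of
diameter at most $\eps_p$.
Joining them in consecutive pairs, we get at most $C$ short pieces, as required.

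Now (a), (b) and Corollary \ref{shrink} show that $T(x;n,m)$ has diameter at most $2C\eps_n$.
\end{proof}

\subsection{The limit}
By Proposition \ref{cauchy}, the maps $\Phi_n$ converge uniformly on $\Cb-\Im\Ac$ to a continuous map $\Phi$,
and the maps $\Psi_n$ converge uniformly on $\Cb-\Im\Bc$ to a continuous map $\Psi$.
Passing to the limit in $f\circ\Phi_{n+1}=\Phi_n\circ h$, we get $f\circ\Phi=\Phi\circ h$.
Condition (\ref{e_reg}) also passes to uniform limits.
So, by Proposition \ref{cuts}, the map $\Phi$ reglues every $a\in\Ac$ into the corresponding $b\in\Bc$.

Let us show that $\Phi$ is a bijection onto $\Cb-\Im\Bc$.
Take $x\notin\Im\Ac$, and set $y_m=\Phi_m(x)$ and $y=\Phi(x)$.
Since $y_m\notin B_m$ and $\Psi_m(y_m)=x$, Proposition \ref{cauchy} gives
\begin{equation}
\label{e_inv}
d(\Psi_n(y_m),x)\le 2C\eps_n,\qquad n\le m.
\end{equation}
Suppose that $y$ lies on a cut $b$, and let $a$ be the corresponding cut.
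Fix $n$ at least as large as their depth.
The homeomorphism $\Phi_n:\Cb-A_n\to\Cb-B_n$ sends points near each cut in $A_n$ to points near the
corresponding cut in $B_n$.
Hence, as $m\to\infty$, the points $\Psi_n(y_m)$ can accumulate only on $a$.
By (\ref{e_inv}), we have $d(a,x)\le2C\eps_n$.
This holds for all large $n$, so $x\in a$, a contradiction.

Thus $y\notin\Im\Bc$, and every $\Psi_n$ is continuous at $y$.
Letting first $m$ and then $n$ tend to infinity in (\ref{e_inv}), we obtain $\Psi(y)=x$.
By symmetry, $\Psi$ maps $\Cb-\Im\Bc$ into $\Cb-\Im\Ac$, and $\Phi\circ\Psi=id$.
Therefore, $\Phi$ is a regluing of $\Ac$ into $\Bc$.

Two supplementary statements remain.
If $x\notin\Im\Ac$ is a Fatou point of $h$, then $h^{\circ n}(x)\in\Omega_h$ for some $n$.
A neighborhood of $x$ then misses all cuts, and on it $f^{\circ n}\circ\Phi=\Phi_0\circ h^{\circ n}$ is holomorphic.
Being continuous, $\Phi$ is holomorphic there too.
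Finally, $a_1$ and $b_1$ miss the immediate basins and split into finitely many short pieces.
By Corollary \ref{shrink}, the diameters of their pullbacks tend to zero.
This proves Theorem \ref{precise}, and with it Theorem \ref{main}. \qed

\end{document}
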